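\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\hat p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Tight Running Times for Vector Scheduling:\\ Approximation Schemes and Constant Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vector scheduling asks for an assignment of $d$-dimensional jobs to identical machines that minimizes the largest load in any coordinate. Bansal, Oosterwijk, Vredeveld and van der Zwaan gave a $(1+\eps)$-approximation whose running time grows as $\exp((1/\eps)^{O(d\log\log d)})$, and showed that $\exp((1/\eps)^{\Omega(d)})$ is necessary under the Exponential Time Hypothesis (ETH). We close this gap with an $\exp((1/\eps)^{O(d)})$ scheme. We then determine how the running time falls as the ratio grows. For a large constant $\alpha$, the optimal time of an $\alpha$-approximation is $\exp(2^{d/2^{\Theta(\alpha^2)}})\cdot\poly(n)$, assuming randomized ETH. In particular, in dimension $d=L\log\log n$ the best ratio achievable in polynomial time is $\Theta(\sqrt{\log L})$.
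\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Balancing load across identical machines is one of the oldest problems in approximation algorithms. When each job is a single number, the makespan can be approximated arbitrarily well \cite{HS87}. However, a job often consumes several resources at once, such as processor time, memory and bandwidth, and a machine is overloaded as soon as one of them runs out. This leads to \emph{vector scheduling}, where each job is a vector with one coordinate for each of $d$ resources (see Section~\ref{sec:related} for related problems).

Work on vector scheduling has concentrated on two extremes. In polynomial time, the best known ratio is $O(\log d/\log\log d)$ \cite{HS19,IKKP19}, and this is nearly optimal when $d$ is large \cite{San21}. In time doubly exponential in $d$, the ratio can be made $1+\eps$ \cite{CK04,BOVZ16}. The known upper and lower bounds for such schemes differ by an unbounded factor in the top exponent. Moreover, those lower bounds concern only ratios below $2$, so they do not rule out a far faster algorithm with ratio $100$. This raises the following question.

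\begin{quote}
\emph{How much time, as a function of the dimension, does a given approximation ratio require?}
\end{quote}

The standard approach rounds the jobs to a few types and then spends time exponential in the number of types. In this work we show that a simple rounding gives the right number of types for approximation schemes. For large ratios we combine this rounding with the configuration LP and a new way of recombining the machines of an optimal schedule. We also prove a lower bound that matches the resulting trade-off.

\subsection{Vector Scheduling}

We first fix the problem and the notation.

\begin{definition}[Vector Scheduling]
The input consists of $n$ jobs $p_1,\dots,p_n\in\R_+^d$ with rational entries and a number $m\le n$ of machines. For a set $S$ of jobs, its \emph{load} is $p(S):=\sum_{j\in S}p_j$. A \emph{schedule} is a partition of the jobs into sets $J_1,\dots,J_m$, and its \emph{makespan} is $\max_x\|p(J_x)\|_\infty$. The goal is to minimize the makespan.
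\end{definition}

We write $v(i)$ for the $i$-th coordinate of a vector $v$, and $\ones$ for the all-ones vector. Vector inequalities are coordinatewise, $\log$ has base $2$, and $\poly(n)$ denotes a fixed polynomial in the input length. Randomized algorithms succeed with probability at least $2/3$. \emph{Randomized ETH} asserts that no such algorithm decides 3-SAT on $v$ variables in time $2^{o(v)}$.

\subsection{Results}

We treat ratios close to $1$ and large ratios in turn.

\paragraph*{Approximation Schemes}
Chekuri and Khanna \cite{CK04} gave the first approximation scheme for fixed $d$. Bansal, Oosterwijk, Vredeveld and van der Zwaan \cite{BOVZ16} improved its running time to $\exp((1/\eps)^{O(d\log\log d)})+O(nd)$. They also proved that ETH rules out time $\exp(o(\lfloor 1/\eps\rfloor^{d/3}))\cdot\poly(n)$ for $\eps<1$. We remove the factor $\log\log d$ that separates these bounds.

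\begin{theorem}\label{thm:scheme}
There is an absolute constant $C$ such that, for every $\eps\in(0,1/2]$, vector scheduling has a deterministic $(1+\eps)$-approximation with running time
\[
\exp\big((C/\eps)^d\log^2(1/\eps)\big)\cdot\poly(n)\ \le\ \exp\big((1/\eps)^{O(d)}\big)\cdot\poly(n).
\]
\end{theorem}

The earlier schemes round each coordinate to a power of $1+\eps$, which leaves about $\log(d/\eps)/\eps$ values per coordinate. We instead round each job to a uniform grid whose step is proportional to the \emph{average} coordinate of that job. The errors on a machine then sum to $O(\eps)$, and the rounded jobs are scaled lattice points of a simplex.

\paragraph*{Large Ratios}
An easy way to trade accuracy for time is to add up the coordinates in groups of $\alpha$. This loses a factor $\alpha$ and replaces $d$ by $d/\alpha$. Our main result shows that a loss of $O(\alpha)$ allows us to replace $d$ by $d/2^{\alpha^2}$.

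\begin{theorem}\label{thm:main}
For every $\alpha\ge1$, vector scheduling has a randomized $O(\alpha)$-approximation with running time
\[
\exp\big(2^{d/2^{\alpha^2}}\cdot d^{O(1)}\big)\cdot\poly(n).
\]
All hidden constants are absolute. In particular, ratio $O(1+\sqrt{\log d})$ is achievable in time $2^{d^{O(1)}}\cdot\poly(n)$.
\end{theorem}

The trade-off is optimal up to the constant factor in the ratio.

\begin{theorem}\label{thm:lower}
Assume randomized ETH. There is an absolute constant $C$ such that, for every fixed integer $\alpha\ge1$, vector scheduling has no randomized $\alpha$-approximation with running time $\exp(2^{d/2^{C\alpha^2}})\cdot\poly(n)$. This holds even for jobs in $\{0,1\}^d$.
\end{theorem}

Thus every constant ratio needs doubly exponential time. The three theorems also locate the dimension at which polynomial-time approximation breaks down.

\begin{corollary}\label{cor:threshold}
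Vector scheduling has a polynomial-time approximation scheme for $d=o(\log\log n)$. Assuming randomized ETH, for every constant $L\ge2$ the best ratio achievable in randomized polynomial time on instances with $d\le L\log\log n$ is $\Theta(\sqrt{\log L})$.
\end{corollary}

The proof of Theorem~\ref{thm:main} starts from the Round-and-Approx method of Bansal, Caprara and Sviridenko \cite{BCS09}. Sampling $O(\alpha m)$ configurations from an LP solution leaves an $e^{-\Omega(\alpha)}$ fraction of the jobs uncovered, and these jobs tolerate a coarse rounding. This alone reduces $d$ only to $d/2^{\Omega(\alpha)}$. Our main step shows that the uncovered jobs fit together much more densely than the optimal schedule suggests. We assemble one machine from pieces of many optimal machines, and require the pieces to be consistent only on the few coordinates that are about to overflow.

\subsection{Further Related Work}\label{sec:related}

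Chekuri and Khanna \cite{CK04} also gave a polynomial-time $O(\log^2d)$-approximation and ruled out constant ratios for unbounded $d$, unless $\mathrm{NP}=\mathrm{ZPP}$. The ratio was improved to $O(\log d)$ in \cite{MRT13} and then to $O(\log d/\log\log d)$ in \cite{HS19,IKKP19}. Sandeep \cite{San21} proved hardness of approximation within $(\log d)^{1-\delta}$ for every $\delta>0$, under a quasi-polynomial-time assumption. There $d$ is large compared with $\log n$, so his bound does not conflict with Theorem~\ref{thm:main}.

In vector bin packing the capacity is fixed and the number of machines is minimized; see \cite{BCS09,BEK16} for algorithms and \cite{San21} for a lower bound from set cover. A square root of a logarithm also appears, as an integrality gap, for norm objectives on unrelated machines \cite{ABP23}. Our recombination argument samples from the posterior distribution of a hidden part of the optimum. Posterior distributions of the optimum are used for online algorithms in \cite{KMPS26}.

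\paragraph*{Paper Outline.}
Section~\ref{sec:rounding} introduces the rounding shared by both algorithms. Section~\ref{sec:scheme} proves Theorem~\ref{thm:scheme}, Section~\ref{sec:large} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and Corollary~\ref{cor:threshold}. Standard arguments are collected in the appendices.

\section{Relative Rounding}\label{sec:rounding}

Zero jobs can be placed anywhere, so we discard them. The optimum lies between the largest entry of the input and $n$ times that entry. Both algorithms try all guesses in a geometric progression over this range and return the best schedule found. A run is abandoned if it fails or exceeds its time bound. After scaling, we may therefore assume that there is a schedule $J_1,\dots,J_m$ of makespan at most $1$. We call it the \emph{reference schedule} and use it only in the analysis.

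\subsection{Sizes and Shapes}

\begin{definition}[Size and Shape]\label{def:round}
Fix an integer $k\ge1$. The \emph{size} $s_j$ of job $j$ is the power of two with $\|p_j\|_1/d\le s_j<2\|p_j\|_1/d$. Its \emph{shape} $q_j$ and its \emph{rounded vector} $\hp_j$ are
\[
q_j(i):=\lfloor k\,p_j(i)/s_j\rfloor+1,\qquad \hp_j:=s_jq_j/k.
\]
We write $s(S)$ and $\hp(S)$ for the corresponding sums over a set $S$.
\end{definition}

\begin{lemma}\label{lem:round}
Every job satisfies $s_j\le1$ and $p_j\le\hp_j\le p_j+(s_j/k)\ones$. Its shape is a positive integer vector with $\|q_j\|_1\le(k+1)d$. Every machine $x$ of the reference schedule has $s(J_x)\le2$ and $\hp(J_x)\le(1+2/k)\ones$.
\end{lemma}

\begin{proof}
The first statement follows from the definition and $p_j\le\ones$. For the second, $\|q_j\|_1\le k\|p_j\|_1/s_j+d\le(k+1)d$. Finally, $s(J_x)\le2\|p(J_x)\|_1/d\le2$, and hence $\hp(J_x)\le p(J_x)+(2/k)\ones$.
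\end{proof}

Sizes that are powers of two can be grouped without waste.

\begin{observation}\label{obs:group}
Let $\sigma$ be a power of two. Any set of jobs of size at most $\sigma$ can be partitioned into groups of total size exactly $\sigma$ and at most one group of smaller total size.
\end{observation}

\begin{proof}
Fill the groups one at a time, in order of decreasing size. The free space in the current group is always a multiple of the next size.
\end{proof}

\subsection{Truncated Shapes}\label{sec:trunc}

For large ratios we take $k=1$ and keep only a few coordinates of each shape. In this subsection all sizes exceed $1/d^2$, the dimension is at least $8$, and $B\ge4$ is a power of two. A \emph{$c$-bin} is a set $S$ of jobs with $\hp(S)\le c\ones$. By Lemma~\ref{lem:round}, each $J_x$ is a $3$-bin and each single job is a $2$-bin. Since $\hp_j\ge s_j\ones$, a $c$-bin has at most $cd^2$ jobs.

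\begin{definition}[Type]
For $Z\subseteq[d]$, let $q_j^Z(i):=q_j(i)$ if $i\in Z$ or $q_j(i)>B$, and let $q_j^Z(i):=0$ otherwise. The \emph{$Z$-type} of job $j$ is the pair $(s_j,q_j^Z)$.
\end{definition}

\begin{lemma}\label{lem:types}
If $|Z|\le d/B$, then there are at most $d\,(2B^2)^{3d/B}$ different $Z$-types.
\end{lemma}

\begin{proof}
There are at most $2\log d+1\le d$ sizes. Since $\|q_j\|_1\le2d$, the vector $q_j^Z$ has at most $u:=3d/B$ nonzero entries. There are at most $\binom dt\binom{2d}t$ such vectors with exactly $t$ nonzero entries. The bound $\sum_{t\le u}\binom Dt\le(eD/u)^u$ holds for all real $0<u\le D$. Hence the number of vectors is at most $(eB/3)^u(2eB/3)^u\le(2B^2)^u$.
\end{proof}

Truncation loses little on sets of small total size. A \emph{block} is a $3$-bin that either consists of one job or has total size at most $1/B$.

\begin{lemma}\label{lem:blocks}
Blocks have the following properties.
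\begin{enumerate}[noitemsep,topsep=2pt]
\item Every $3$-bin $S$ can be partitioned into at most $\lceil B\,s(S)\rceil$ blocks.
\item Suppose that each job of a block is either deleted or replaced by a job of the same $Z$-type. Then the result is a $4$-bin, and its rounded load does not increase on any coordinate in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, put each job of size greater than $1/B$ in its own block and apply Observation~\ref{obs:group} to the others. At most one block has size less than $1/B$.

For the second part, jobs of the same $Z$-type have rounded vectors that agree on $Z$. Moreover,
\begin{equation}\label{eq:sandwich}
s_jq_j^Z\ \le\ \hp_j\ \le\ s_jq_j^Z+Bs_j\ones .
\end{equation}
So the rounded load of a block of size at most $1/B$ increases by at most $1$ in each coordinate. A block with one job remains a $2$-bin.
\end{proof}

\section{An Approximation Scheme}\label{sec:scheme}

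In this section we prove Theorem~\ref{thm:scheme}. As in \cite{BOVZ16}, we group small jobs by direction and solve a program over machine configurations. We use the following result.

\begin{theorem}[Eisenbrand and Weismantel \cite{EW20}]\label{thm:ew}
Let $A$ be an integer matrix with $T$ rows, distinct columns, and entries of absolute value at most $\Delta$, and let $b$ be a nonzero integer vector. In time $(T\Delta)^{O(T)}\|b\|_\infty^2$ one can find a nonnegative integer solution of $Ay=b$ or report that none exists.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Let $k:=\lceil7/\eps\rceil$, and guess the optimum within a factor $1+1/k$. Apply Definition~\ref{def:round}. By Lemma~\ref{lem:round}, the number of shapes is at most
\[
Q:=\binom{(k+1)d}{d}\le(e(k+1))^d .
\]
Let $\sigma$ be the largest power of two that is at most $1/(2kdQ)$. For each shape $q$, group the jobs of shape $q$ and size at most $\sigma$ by Observation~\ref{obs:group}. Replace each group by one \emph{item} of size $\sigma$ and shape $q$. The vector $\sigma q/k$ of this item dominates the load of the group. Each remaining job $j$ becomes an item with vector $\hp_j$.

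We claim that the items have a schedule of makespan at most $1+3/k$ with at most $3/\sigma$ items per machine. Start from the reference schedule. For each machine and shape, round the total size of the grouped jobs of that shape up to a multiple of $\sigma$. A sum of ceilings is at least the ceiling of the sum, so this makes room for all the new items. Every entry of $\sigma q/k$ is at most $2d\sigma$. Hence the rounded load of a machine grows by at most $2d\sigma Q\le1/k$, and its total size becomes at most $2+\sigma Q\le3$. The claim follows.

The number of distinct size--shape pairs among the items is
\[
T\le Q(1+\log(1/\sigma))=O(Qd\log k).
\]
A \emph{configuration} is a multiset of at most $3/\sigma$ such pairs with load at most $(1+3/k)\ones$. We can list all configurations in time $(1/\sigma)^{O(T)}$. Consider the integer program that selects $m$ configurations, with repetition, whose union is the multiset of items. It is feasible by the claim. It has $T+1$ rows, entries at most $3/\sigma$, and right-hand sides at most $n$. Theorem~\ref{thm:ew} solves it in time
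\[
(T/\sigma)^{O(T)}n^2=\exp\big(O(Qd^2\log^2k)\big)\,n^2 ,
\]
which is within the stated bound. The approximation ratio is $(1+1/k)(1+3/k)\le1+\eps$.
\end{proof}

\section{Large Approximation Ratios}\label{sec:large}

In this section we prove Theorem~\ref{thm:main}. We may assume that $d$ exceeds a large absolute constant, since otherwise Theorem~\ref{thm:scheme} applies. We may also assume $\alpha\le\sqrt{\log d}$, since that case implies the theorem for all larger $\alpha$. Set
\[
a:=\lceil\alpha\rceil+2,\qquad B:=2^{a^2},\qquad \rho:=e^{-2a},\qquad N:=2Bd\cdot B^{8d/B}.
\]
Then $a\ge3$, $512\le B\le d^2$, $\rho\ge1/d$, and $(d+2)N\le e^d$.

We guess the optimum within a factor $2$. Call a job \emph{small} if $\|p_j\|_\infty\le1/d$. Small jobs are scheduled separately by the following standard lemma, proved in Appendix~\ref{app:large}.

\begin{lemma}\label{lem:small}
The small jobs can be scheduled with makespan at most $2$ in polynomial time.
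\end{lemma}

From now on we consider only the other jobs. Their sizes exceed $1/d^2$, so there are at most $2d^2m$ of them. We use $k=1$ and the notation of Section~\ref{sec:trunc}.

Suppose first that $m<BNd^6$. Then we try all $m^{2d^2m}$ assignments. Since $a^2-\alpha^2\ge4a-4$ and $2^{4a-4}\ge8a^2$, we have
\[
B^{8d/B}=2^{8a^2d/2^{a^2}}\le2^{d/2^{\alpha^2}}.
\]
Also $\log m=O(d)$, so the search takes time $\exp(2^{d/2^{\alpha^2}}d^{O(1)})\cdot\poly(n)$. In the rest of the section we assume
\begin{equation}\label{eq:many}
m\ge BNd^6,
\end{equation}
and we give an algorithm with running time $2^{d^{O(1)}}\cdot\poly(n)$.

\paragraph*{Proof outline for Theorem~\ref{thm:main}}
Jobs of total size $O(m/B)$ fit into $O(m)$ blocks, and their $\emptyset$-types suffice to pack them. The task is therefore to reduce the total size from $2m$ to $O(m/B)$. Sampling from the configuration LP would do this with $m\ln B=\Theta(a^2m)$ bins, which is too many. We stop sampling after $O(am)$ bins, when a $\rho$ fraction of the jobs remains.

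The remaining set $U$ is spread evenly over every large set of similar jobs. We use this to show that a bin of capacity $O(a)$ can take $2^{\Omega(a)}$ times its fair share of $U$. In a random bin of this kind, a coordinate reaches load $\Theta(a)$ with probability $2^{-\Omega(a^2)}$. Only those coordinates have to be matched with the reference schedule, and \eqref{eq:many} leaves many ways to match them. One greedy bin per machine then completes the reduction.

\subsection{The Algorithm}

All entries of the rounded vectors are multiples of the smallest size, which exceeds $1/d^2$. So for any job weights, dynamic programming over at most $(cd^2+1)^d$ load vectors finds a $c$-bin of maximum weight. In particular, we can separate over the dual of the configuration LP
\[
\min\Big\{\sum_Sy_S\ :\ \sum_{S\ni j}y_S=1\text{ for every job }j,\ y\ge0\Big\},
\]
where $S$ ranges over the $3$-bins. The ellipsoid method \cite{GLS88} thus finds an optimal solution with at most $n$ nonzero entries in time $2^{O(d\log d)}\poly(n)$. The reference schedule shows that its value is at most $m$.

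The algorithm has three phases.
\begin{enumerate}
\item \emph{Sample.} Select each $3$-bin $S$ independently with probability $1-e^{-2ay_S}$. Let $U$ be the set of jobs that lie in no selected bin.
\item \emph{Pack greedily.} Set $W:=U$. Repeat $m$ times: find a $(20a+8)$-bin $S\subseteq W$ that maximizes $s(S)$, and remove it from $W$.
\item \emph{Pack by type.} Pack the remaining set $W$ into $4$-bins by Lemma~\ref{lem:rest} below.
\end{enumerate}
The bins of each phase are distributed as evenly as possible among the machines. A job that lies in several bins is kept in only one.

\begin{lemma}\label{lem:rest}
A set $W$ of jobs with $s(W)\le4m/B$ can be partitioned into at most $6m$ $4$-bins in time $2^{O(d^3)}\poly(n)$.
\end{lemma}

\begin{proof}
A \emph{pattern} is a multiset of $\emptyset$-types $(s,q)$ that either has one member or satisfies $\sum s\le1/B$ and $\sum sq\le3\ones$. By \eqref{eq:sandwich}, the types of a block form a pattern. Again by \eqref{eq:sandwich}, any set of jobs whose types form part of a pattern is a $4$-bin. There are at most $N$ types by Lemma~\ref{lem:types}, and a pattern has at most $d^2$ members. So there are $2^{O(d^3)}$ patterns.

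Apply Lemma~\ref{lem:blocks} to each set $J_x\cap W$. This partitions $W$ into at most $B\,s(W)+m\le5m$ blocks. Hence the LP that covers the type counts of $W$ by patterns has value at most $5m$. A basic optimal solution has at most $N\le m$ nonzero entries, and we round them up.
\end{proof}

The main work is the analysis of the second phase.

\begin{lemma}[Recombination]\label{lem:recombine}
With probability at least $0.99$, the set $U$ has the following property. Every $W\subseteq U$ contains a $(20a+8)$-bin $S$ with
\[
s(S)\ \ge\ \frac{a^2}{m}\Big(s(W)-\frac{2m}{B}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first phase selects at most $2am$ bins in expectation, and so at most $8am$ bins with probability at least $3/4$. With probability at least $2/3$, both this event and the conclusion of Lemma~\ref{lem:recombine} hold.

In that case, each greedy step multiplies $\max\{0,s(W)-2m/B\}$ by at most $1-a^2/m$. Initially $s(W)\le2m$. After $m$ steps,
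\[
s(W)\le2m/B+2m\,e^{-a^2}\le4m/B,
\]
so Lemma~\ref{lem:rest} applies. The three phases and the small jobs together give makespan at most
\[
3\cdot8a+(20a+8)+4\cdot6+2=44a+34=O(\alpha).
\]
Each phase runs in time $2^{d^{O(1)}}\poly(n)$.
\end{proof}

\subsection{Pools of Interchangeable Jobs}

Let $R:=2B$. By Lemma~\ref{lem:blocks}, we can fix a partition of each $J_x$ into blocks $J_{x,1},\dots,J_{x,R}$, some of which may be empty.

\begin{definition}[Class and Pool]
Let $Z\subseteq[d]$ with $|Z|\le d/B^2$. The \emph{$Z$-profile} of machine $x$ is the array of integers
\[
\big\lceil R\cdot\hp(J_{x,b})(i)\big\rceil,\qquad b\in[R],\ i\in Z.
\]
A \emph{$Z$-class} is the set of all machines with a given $Z$-profile. For a $Z$-class $\cC$ and an index $b\in[R]$, partition $\bigcup_{x\in\cC}J_{x,b}$ by $Z$-type. The parts are the \emph{pools} of $(Z,\cC,b)$. A pool is \emph{large} if it has at least $d^6$ jobs. A job is \emph{exceptional} if it lies in a pool that is not large, for some choice of $(Z,\cC,b)$.
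\end{definition}

These objects depend on the reference schedule but not on $U$.

\begin{claim}\label{clm:count}
There are at most $N$ pools in total. The exceptional jobs have total size at most $m/B$.
\end{claim}

\begin{proof}
There are at most $(eB^2)^{d/B^2}\le2^{d/B}$ choices of $Z$. For each $i\in Z$, a profile lists $R$ nonnegative integers with sum at most $4R$. This leaves at most $\binom{5R}{R}\le2^{10B}$ possibilities for each $i$, and so at most $2^{10d/B}$ profiles. By Lemma~\ref{lem:types}, the number of pools is at most
\[
2^{11d/B}\cdot2B\cdot d\,(2B^2)^{3d/B}=2Bd\,(2^{14}B^6)^{d/B}\le N.
\]
Hence there are at most $Nd^6$ exceptional jobs. Each has size at most $1$, and $Nd^6\le m/B$ by \eqref{eq:many}.
\end{proof}

\begin{claim}\label{clm:typical}
With probability at least $0.99$, every large pool $P$ satisfies
\begin{equation}\label{eq:typical}
\tfrac12\rho|P|\le|P\cap U|\le2\rho|P|\qquad\text{and}\qquad\hp(P\cap U)\le2\rho\,\hp(P).
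\end{equation}
\end{claim}

Each job lies in $U$ with probability exactly $\rho$, and each random choice affects at most $3d^2$ jobs. The claim is therefore a routine concentration bound, which we prove in Appendix~\ref{app:large}.

\subsection{Recombining Machines}

\begin{proof}[Proof of Lemma~\ref{lem:recombine}]
Fix a set $U$ that satisfies \eqref{eq:typical}. We construct a random set $S\subseteq U$. This experiment belongs to the analysis, and the algorithm does not run it.

Let $\ell:=R/2^a$, which is an integer. Choose a uniformly random \emph{hidden machine} $X\in[m]$. Independently, choose a uniformly random sequence $b_1,\dots,b_\ell$ of distinct indices in $[R]$. Start with $S=\emptyset$, and for $t=1,\dots,\ell$ do the following.
\begin{enumerate}[label=(\alph*)]
\item Let $Z_t:=\{i:\hp(S)(i)\ge20a\}$. If $|Z_t|>d/B^2$, \emph{abort} and keep the current set $S$.
\item Let $\cC_t$ be the $Z_t$-class of $X$. Choose a machine $Y_t\in\cC_t$ uniformly with fresh randomness.
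\item For each large pool $P$ of $(Z_t,\cC_t,b_t)$, add to $S$ a uniformly random subset of $P\cap U$ with $|P\cap J_{Y_t,b_t}|$ elements.
\end{enumerate}
Step (c) is possible because $|P\cap U|\ge d^5/2$, while a block has at most $d^2$ jobs. Different steps use different block indices, so no job is added twice.

Let $A_t$ be the set added in step $t$, with $A_t=\emptyset$ after an abort. It arises from the block $J_{Y_t,b_t}$ by deleting jobs or replacing them with jobs of the same $Z_t$-type. Lemma~\ref{lem:blocks} gives
\begin{equation}\label{eq:step}
\hp(A_t)\le4\cdot\ones,\qquad \hp(A_t)(i)\le\hp(J_{Y_t,b_t})(i)\quad\text{for }i\in Z_t.
\end{equation}

For a step $t$ that is executed, let the \emph{history} $H_t$ consist of $(\cC_u,b_u,Y_u,A_u)_{u<t}$ and $\cC_t$. The sets $Z_t$ increase, so the classes $\cC_t$ decrease. The experiment depends on $X$ only through these classes. Hence a given history is equally likely for all values of $X$ in $\cC_t$, and it is impossible for the other values. It follows that, conditioned on $H_t$, the machine $X$ is uniform in $\cC_t$, and $b_t$ is independently uniform among the unused indices.

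Now condition on $H_t$ and $b_t$. For a large pool $P$ of $(Z_t,\cC_t,b_t)$, the expectation of $|P\cap J_{Y_t,b_t}|$ is $|P|/|\cC_t|$. By \eqref{eq:typical}, each $j\in P\cap U$ therefore satisfies
\begin{equation}\label{eq:marginal}
\frac{1}{2\rho|\cC_t|}\ \le\ \Pr[j\in A_t\mid H_t,b_t]=\frac{|P|}{|\cC_t|\,|P\cap U|}\ \le\ \frac{2}{\rho|\cC_t|}.
\end{equation}
The lemma follows from three claims.

\begin{claim}\label{clm:load}
The set $S$ is always a $(20a+8)$-bin.
\end{claim}

\begin{claim}\label{clm:abort}
The experiment aborts with probability at most $1/B^2$.
\end{claim}

\begin{claim}\label{clm:gain}
If $V\subseteq U$ has no exceptional job, then $\E[s(S\cap V)]\ge\frac{a^2}{m}\big(s(V)-\frac mB\big)$.
\end{claim}

Indeed, given $W\subseteq U$, let $V$ consist of its non-exceptional jobs. Then $s(V)\ge s(W)-m/B$ by Claim~\ref{clm:count}. By Claims~\ref{clm:load} and~\ref{clm:gain}, some outcome of $S\cap V$ is the required bin.

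To prove Claim~\ref{clm:load}, fix a coordinate $i$. By \eqref{eq:step}, the steps with $i\notin Z_t$ contribute at most $20a+4$ in total. If $i\in Z_t$, then $Y_t$ and $X$ have the same profile on $i$, and so
\[
\hp(A_t)(i)\le\hp(J_{Y_t,b_t})(i)\le\hp(J_{X,b_t})(i)+1/R.
\]
The indices $b_t$ are distinct. These steps thus contribute at most $\hp(J_X)(i)+1\le4$.

To prove Claim~\ref{clm:abort}, again fix $i$. The upper bounds in \eqref{eq:marginal} and \eqref{eq:typical} give
\[
\E[\hp(A_t)(i)\mid H_t,b_t]\ \le\ \frac{2}{\rho|\cC_t|}\sum_{P\text{ large}}2\rho\,\hp(P)(i)\ \le\ \frac4{|\cC_t|}\sum_{x\in\cC_t}\hp(J_{x,b_t})(i).
\]
The index $b_t$ is uniform among at least $R/2$ values, and each $J_x$ is a $3$-bin. Hence $\E[\hp(A_t)(i)\mid H_t]\le24/R$. By convexity, $2^{az/4}\le1+2^az/4$ for $z\in[0,4]$. Conditioning on one step at a time, we obtain for the final set $S$ that
\[
\E\big[2^{a\,\hp(S)(i)/4}\big]\le(1+6\cdot2^a/R)^\ell\le e^6 .
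\]
Therefore $\Pr[\hp(S)(i)\ge20a]\le e^6B^{-5}\le B^{-4}$. An abort requires more than $d/B^2$ such coordinates, so Markov's inequality proves the claim.

To prove Claim~\ref{clm:gain}, note that every pool containing a job of $V$ is large. The lower bound in \eqref{eq:marginal} and the uniformity of $X$ in $\cC_t$ give, for every executed step,
\[
\E[s(A_t\cap V)\mid H_t,b_t]\ \ge\ \frac1{2\rho|\cC_t|}\sum_{x\in\cC_t}s(J_{x,b_t}\cap V)\ =\ \frac1{2\rho}\,\E[s(J_{X,b_t}\cap V)\mid H_t,b_t].
\]
Consider the sum $\sum_{t=1}^{\ell}s(J_{X,b_t}\cap V)$ over all steps, executed or not. Its expectation is $2^{-a}s(V)/m$, and it never exceeds $s(J_X)\le2$. By Claim~\ref{clm:abort}, the steps that are not executed contribute at most $2/B^2$ to this expectation. Thus
\[
\E[s(S\cap V)]\ \ge\ \frac1{2\rho}\Big(\frac{s(V)}{2^am}-\frac2{B^2}\Big)\ \ge\ \frac{e^{2a}}{2^{a+1}m}\Big(s(V)-\frac mB\Big),
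\]
where we used $2^{a+1}\le B$. The claim is trivial if $s(V)<m/B$. Otherwise it follows because $e^{2a}/2^{a+1}\ge a^2$ for $a\ge3$.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Throughout, $\alpha$ is a fixed positive integer, and $\nu$ is the length of a sufficiently long 3-CNF formula. The constants hidden in $O(\cdot)$ are absolute.

\paragraph*{Proof outline for Theorem~\ref{thm:lower}}
We reduce from set cover, as Sandeep \cite{San21} does for vector bin packing. The elements become jobs, and we arrange that a machine of load at most $\alpha$ holds only jobs that $\alpha$ sets can cover. A gap of $\alpha$ in set cover is available with degrees $2^{O(\alpha)}$. A random coordinate then detects $\alpha+1$ unrelated elements with probability $2^{-O(\alpha^2)}$, so $2^{O(\alpha^2)}\log\nu$ coordinates suffice.

Call two distinct elements of a set system \emph{adjacent} if they lie in a common set. The \emph{incidence graph} joins each element to the sets that contain it. The next lemma combines the reduction of Lund and Yannakakis \cite{LY94} with random sparsification, a technique used to obtain large girth in \cite{DKR16}. We prove it in Appendix~\ref{app:lower}.

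\begin{lemma}\label{lem:girth}
A randomized polynomial-time reduction maps the formula to an integer $m$ and a set system on $n\le\nu^{O(\alpha)}$ elements with the following properties.
\begin{enumerate}[noitemsep,topsep=2pt]
\item Each element lies in some set and is adjacent to at most $\Lambda=2^{O(\alpha)}$ others.
\item Every cycle of the incidence graph contains at least $2\alpha+2$ elements.
\item If the formula is satisfiable, then some $m$ sets cover all elements. Otherwise, with probability at least $0.9$, no $\alpha m$ sets do.
\end{enumerate}
\end{lemma}

The absence of short cycles is used as follows.

\begin{claim}\label{clm:forest}
If a set $J$ of elements does not contain $\alpha+1$ pairwise nonadjacent elements, then at most $\alpha$ sets suffice to cover $J$.
\end{claim}

\begin{proof}
Consider the incidence graph between $J$ and the sets. Suppose it has a cycle, and take a shortest one. Two elements that are not consecutive on this cycle are nonadjacent, since a common set would give a shorter cycle. The cycle has at least $2\alpha+2$ elements, so $\alpha+1$ of them are pairwise nonadjacent. This is a contradiction, so the graph is a forest.

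Root each tree at a set. Repeatedly pick a deepest uncovered element and add its parent set to the cover. All deeper elements are already covered, so this set covers every uncovered element adjacent to the picked one. The picked elements are therefore pairwise nonadjacent, and there are at most $\alpha$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:girth}. Create one job for each element and $m$ machines, adding zero jobs if $m>n$. The coordinates are random independent sets, as in Alon's covering argument \cite{Alon86}. For each coordinate, mark every element independently with probability $1/(\Lambda+1)$. A job has entry $1$ if its element is marked and no adjacent element is marked, and entry $0$ otherwise.

Any fixed $\alpha+1$ pairwise nonadjacent elements all have entry $1$ in a given coordinate with probability at least $(e(\Lambda+1))^{-(\alpha+1)}$. We use
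\[
d:=\big\lceil(e(\Lambda+1))^{\alpha+1}\big((\alpha+1)\ln n+3\big)\big\rceil\ \le\ 2^{C_0\alpha^2}\log\nu
\]
independent coordinates, where $C_0$ is an absolute constant. By a union bound, with probability at least $1-e^{-3}>0.95$ every such collection of elements has a common entry $1$.

If the formula is satisfiable, use one machine for each set of the cover. Adjacent elements never have a common entry $1$, so the makespan is at most $1$. If the formula is unsatisfiable, suppose that both random constructions succeed, which happens with probability at least $0.85$. A schedule of makespan at most $\alpha$ would then give a cover with $\alpha m$ sets by Claim~\ref{clm:forest}, so no such schedule exists.

An $\alpha$-approximation therefore decides satisfiability with bounded error. For $C:=C_0+2$, the running time in the theorem is at most $\exp(\nu^{1/4})\cdot\poly(\nu)$. A 3-CNF formula on $v$ variables without repeated clauses has length $O(v^3\log v)$. So this time is $2^{o(v)}$, contradicting randomized ETH.
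\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The first statement follows from Theorem~\ref{thm:scheme}. For the upper bound in the second, apply Theorem~\ref{thm:main} with $\alpha=\sqrt{\log(2L)}$. Then $2^{d/2^{\alpha^2}}d^{O(1)}\le\sqrt{\log n}\cdot d^{O(1)}=o(\log n)$.

For the lower bound, add zero jobs to an arbitrary instance until it has at least $2^{2^{d/L}}$ jobs. A polynomial-time algorithm for $d\le L\log\log n$ then runs in time $\exp(O(2^{d/L}))\cdot\poly(n)$ on the original instance. By Theorem~\ref{thm:lower}, it cannot have ratio $\alpha$ if $L\ge2^{C\alpha^2+1}$.
\end{proof}

\section{Conclusion}

We have closed the gap between the upper and lower bounds for approximation schemes in vector scheduling. We have also determined the trade-off between time and ratio for large constant ratios, up to a constant factor in the ratio. Several questions remain.

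(i) \emph{Single-Exponential Time.} Theorem~\ref{thm:main} gives ratio $O(\sqrt{\log d})$ in time $2^{d^{O(1)}}\poly(n)$. We have not tried to optimize the exponent. Does time $2^{O(d)}\poly(n)$ suffice?

(ii) \emph{Derandomization.} The algorithm uses randomness only to choose $U$. The conditions \eqref{eq:typical} refer to an unknown schedule, so they cannot be checked directly. Is there a deterministic algorithm with the same trade-off?

(iii) \emph{Other Norms.} The cost of a machine in this paper is the $\ell_\infty$ norm of its load. It would be interesting to know the trade-off for other monotone norms.

\appendix

\section{Omitted Proofs from Section~\ref{sec:large}}\label{app:large}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $n'$ be the number of small jobs. Consider the LP that assigns each of them fractionally to the machines, with load at most $\ones$ on every machine. It is feasible and has $n'+md$ constraints besides nonnegativity. A basic solution has at most $n'+md$ positive variables, so it splits at most $md$ jobs. Keep the other jobs in place, and give each machine at most $d$ split jobs. This adds at most $1$ to each coordinate of each load.
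\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:typical}]
We use Finner's inequality \cite{Finner92}. It states that if $f_1,\dots,f_n$ are nonnegative functions of independent variables, and each variable affects at most $r$ of the functions, then $\E\prod_jf_j\le\prod_j(\E f_j^r)^{1/r}$.

Let $\xi_j$ indicate that $j\in U$. Then $\E\xi_j=\prod_{S\ni j}e^{-2ay_S}=\rho$. The selection of one bin affects at most $r:=3d^2$ of these indicators. For weights $c_j\in[0,1]$, put $F:=\sum_jc_j\xi_j$ and $\mu:=\E F$. For every real $\lambda$,
\[
\E\,e^{\lambda F/r}\le\prod_j\big(\E\,e^{\lambda c_j\xi_j}\big)^{1/r}\le\exp\big((e^\lambda-1)\mu/r\big).
\]
Taking $\lambda=\pm\ln2$ gives the usual Chernoff bounds with the exponent divided by $r$ (see also \cite{GLSS15}):
\[
\Pr[F\ge2\mu]\le e^{-\mu/(3r)},\qquad\Pr[F\le\mu/2]\le e^{-\mu/(8r)}.
\]
Fix a large pool $P$, and give weight zero to the jobs outside $P$. For the first condition in \eqref{eq:typical}, take $c_j=1$ on $P$. For coordinate $i$ of the second, take $c_j=q_j(i)/(2d)$ on $P$; this suffices because all jobs in $P$ have the same size. In both cases $\mu\ge\rho|P|/(2d)\ge d^4/2$. So each of the $d+2$ inequalities for $P$ fails with probability at most $e^{-d^2/48}$. By Claim~\ref{clm:count}, there are at most $(d+2)N\le e^d$ inequalities in total. A union bound finishes the proof for large $d$.
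\end{proof}

\section{Omitted Proofs from Section~\ref{sec:lower}}\label{app:lower}

\subsection{Set Cover with Bounded Degrees}

A \emph{label cover} instance consists of a bipartite graph, left and right alphabets, and a map $\pi_e$ from left labels to right labels for each edge $e$. A labeling satisfies $e$ if $\pi_e$ maps the label of its left endpoint to that of its right endpoint. We use the following standard consequence of the PCP theorem and parallel repetition.

\begin{theorem}[\cite{ALMSS98,Raz98,Feige98}]\label{thm:lc}
For every fixed $\eta\in(0,1/2)$, a 3-CNF formula of length $\nu$ can be mapped in time $\nu^{O(\log(1/\eta))}$ to a label cover instance on a regular graph, with degree and alphabet sizes $(1/\eta)^{O(1)}$. If the formula is satisfiable, then some labeling satisfies all edges. Otherwise, every labeling satisfies at most an $\eta$ fraction of them.
\end{theorem}

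The next lemma is the reduction of \cite{LY94}. We include its proof to record the parameters.

\begin{lemma}\label{lem:setcover}
For every fixed integer $t\ge3$, the formula can be mapped in polynomial time to an integer $m_0$ and a set system $\cS$ on $n_0\le\nu^{O(t)}$ elements such that the following hold for some integer $\Delta=2^{O(t)}$.
\begin{enumerate}[noitemsep,topsep=2pt]
\item Each set has at most $\Delta$ elements, each element lies in at least one and at most $\Delta$ sets, and $n_0\le\Delta m_0$.
\item If the formula is satisfiable, then some $m_0$ sets form a cover. Otherwise, no $tm_0$ sets do.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:lc} with $\eta=1/(9t^2)$. Let $m_0$ be the number of vertices and $\Sigma$ the right alphabet. Choose a set $\Omega$ and subsets $\Omega_b$ for $b\in\Sigma$ with this property: any cover of $\Omega$ by at most $4t$ of the sets $\Omega_b$ and $\Omega\setminus\Omega_b$ uses both sets for some $b$. Uniformly random subsets fail with probability at most $(2|\Sigma|+1)^{4t}(1-2^{-4t})^{|\Omega|}$. So $|\Omega|=2^{O(t)}$ suffices, and the subsets can be found by exhaustive search.

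The elements are the pairs $(e,\omega)$ of an edge and a point of $\Omega$. A left vertex $u$ with label $c$ gives the set $\bigcup_{e\ni u}\{e\}\times\Omega_{\pi_e(c)}$. A right vertex $v$ with label $b$ gives the set $\bigcup_{e\ni v}\{e\}\times(\Omega\setminus\Omega_b)$. The first property is immediate. A labeling that satisfies all edges gives a cover with $m_0$ sets.

Conversely, a cover with at most $tm_0$ sets assigns a list of labels to each vertex. By regularity, at least half of the edges have at most $4t$ labels in the lists of their two endpoints. For each such edge, the two lists contain a consistent pair of labels. Choosing a random label from each nonempty list satisfies that edge with probability at least $1/(4t^2)$. Some labeling therefore satisfies at least a $1/(8t^2)>\eta$ fraction of the edges, so the formula is satisfiable.
\end{proof}

\subsection{Removing Short Cycles}

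\begin{proof}[Proof of Lemma~\ref{lem:girth}]
Apply Lemma~\ref{lem:setcover} with $t=\alpha+2$, and put
\[
M:=\max\{n_0,\nu\},\qquad D:=16\Delta^2,\qquad\Delta':=100\Delta^3(1+\Delta D),\qquad m:=m_0M.
\]
Replace each set $S\in\cS$ by sets $(S,1),\dots,(S,M)$, and each element $e$ by $DM$ copies. For each $S\ni e$, every copy of $e$ independently chooses a uniform index $i\in[M]$ and joins $(S,i)$. Then delete every copy that lies in a set with more than $\Delta'$ copies, or on an incidence cycle with at most $2\alpha+1$ copies.

The first two properties now hold with $\Lambda=\Delta\Delta'$. If the formula is satisfiable, take all $M$ versions of each set in the original cover. This gives a cover with $m$ sets. It remains to treat unsatisfiable formulas.

We first bound the number of deletions. Conditioned on the choices of one copy, each of its sets has expected size at most $1+\Delta D$. So the copy lies in an oversized set with probability at most $1/(100\Delta^2)$. Next consider cycles through this copy that contain $g$ copies. There are at most $\Delta^{2g}M^g(DM)^{g-1}$ candidates, and each is present with probability at most $M^{-2g}$. Summing over $g\le2\alpha+1$ gives a probability that tends to zero as $M$ grows. By Markov's inequality, with probability at least $0.95$ we delete at most $n_0DM/(2\Delta^2)$ copies.

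Now fix an original element $e$ and subsets $I_S\subseteq[M]$ for all $S\ni e$. Say that these subsets \emph{expose} $e$ if
\[
\prod_{S\ni e}(1-|I_S|/M)\ge1/\Delta.
\]
In that case, each copy of $e$ independently avoids all sets $(S,i)$ with $i\in I_S$ with probability at least $1/\Delta$. By a Chernoff bound, at least $DM/(2\Delta)$ copies avoid them, except with probability $e^{-DM/(8\Delta)}=e^{-2\Delta M}$. There are at most $n_02^{\Delta M}$ choices of $e$ and the subsets. So with probability $1-o(1)$, this conclusion holds for all of them.

Assume that both events hold, which has probability at least $0.9$. Suppose that $\alpha m$ sets cover the surviving copies, and let $I_S$ be the set of indices used with $S$. Every exposed element has at least $DM/(2\Delta)$ uncovered copies, and all of them were deleted. Hence at most $n_0/\Delta\le m_0$ elements are exposed.

Select each $S\in\cS$ independently with probability $|I_S|/M$. In expectation, this uses at most $\alpha m_0$ sets and leaves at most $m_0+n_0/\Delta\le2m_0$ original elements uncovered. Adding one set for each of those elements shows that some $(\alpha+2)m_0$ sets cover the original system. By Lemma~\ref{lem:setcover}, the formula is satisfiable.
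\end{proof}

\end{document}
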